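\documentclass[12pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\rad}{\mathrm{cr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The Circumradius of Zonotopes with $d+1$ Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The regular rhombic dodecahedron in $\R^d$ is the zonotope generated by the $d+1$ vertices of a centered regular simplex. Jo\'os and L\'angi showed that it has the smallest circumradius among zonotopes of its volume with $d+1$ generators, and they asked whether it is the only minimizer. We prove that the answer is yes for even $d$ and no for odd $d\ge 3$. In odd dimensions we determine all minimizers; they form a $d$-parameter family, indexed by an explicit convex body.
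We also prove that the regular rhombic dodecahedron does not maximize the $k$-th intrinsic volume at a given circumradius when $d$ is odd and $k<d$, or when $d$ is even and $k\le \frac34 d-2$.
\end{abstract}

\section{Introduction}

A \emph{zonotope} is a Minkowski sum of segments,
\[
  Z=\sum_{i=1}^N[-v_i,v_i]\subseteq\R^d ,
\]
and $v_1,\dots,v_N$ are called its \emph{generators}. The smallest ball containing $Z$ is centered at the origin. Its radius, the \emph{circumradius}, is the length of the longest signed sum of the generators:
\[
  \rad(Z)=\max_{\eps\in\{-1,1\}^N}\Big\|\sum_{i=1}^N\eps_iv_i\Big\|_2 .
\]
A basic extremal question is how large $Z$ can be when $\rad(Z)$ and $N$ are fixed. Size may be measured by any of the intrinsic volumes $V_1,\dots,V_d$. Here $V_1$ is proportional to the mean width, $V_{d-1}$ to the surface area, and $V_d$ is the volume.

For $N=d$ the cube is optimal for every $V_k$. When $N$ is large, the question turns into the approximation of the ball by zonotopes~\cite{BLM}. This note concerns the first case beyond parallelepipeds, namely $N=d+1$. Such zonotopes are called \emph{rhombic dodecahedra}, after the case $d=3$. A rhombic dodecahedron is \emph{regular} if it is generated by the vertices of a regular simplex centered at the origin. Three related problems have been considered for this class.

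\paragraph{Volume.} Jo\'os and L\'angi~\cite[Theorem~3]{JL} proved that the regular rhombic dodecahedron has minimal circumradius among those of the same volume. They left the equality case open.

\begin{problem}[{\cite[Problem~1]{JL}}]\label{prob:one}
Must a rhombic dodecahedron of unit volume and minimal circumradius be regular?
\end{problem}

\paragraph{Intrinsic volumes.} The same paper raises the corresponding question for $k<d$.

\begin{problem}[{\cite[Problem~2]{JL}}]\label{prob:two}
For $1\le k<d$, which rhombic dodecahedra of circumradius $1$ maximize $V_k$?
\end{problem}

They show that the maximizer is not regular when $k=1$ and $d$ is odd~\cite[Theorem~5]{JL}. We know of no earlier result for $1<k<d$.

\paragraph{Signed sums of unit vectors.} For generators of equal length, the case $k=1$ asks for $d+1$ unit vectors whose longest signed sum is as short as possible. This is the $\ell_1$-polarization problem studied by Ambrus and Nietert~\cite{AN} and by Ambrus and Gonz\'alez Merino~\cite{AG}. The parity of the dimension matters there as well. The configurations proposed as optimal consist of a regular simplex in an even-dimensional subspace and an orthonormal basis of its complement.

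\subsection{Our contributions}

From now on $d\ge2$ and $N:=d+1$. We use the hyperplane $H:=\{x\in\R^N:\sum_ix_i=0\}$ as a model of $\R^d$. The points $p_i:=e_i-\frac1N\one$ are the vertices of a centered regular simplex in $H$.

\begin{definition}\label{def:family}
For $s\in H$ let $Z_s$ be the zonotope generated by $p_1+s,\dots,p_N+s$. For odd $d$ let
\[
  \varphi(s):=\max\Big\{\langle\eps,s\rangle:\eps\in\{-1,1\}^N,\ \sum_i\eps_i=2\Big\},
  \qquad
  S:=\Big\{s\in H:\varphi(s)+\|s\|_2^2\le\frac1N\Big\}.
\]
\end{definition}

Thus $Z_0$ is the regular rhombic dodecahedron, and $S$ is a $d$-dimensional convex body with the origin in its interior. Our main result settles Problem~\ref{prob:one} in every dimension.

\begin{theorem}\label{thm:main}
Let $Z\subseteq\R^d$ be a zonotope with $d+1$ generators and $\Vol(Z)=\Vol(Z_0)$.
\begin{enumerate}
\item[(i)] If $d$ is even, then $\rad(Z)=\rad(Z_0)$ if and only if $Z$ is congruent to $Z_0$.
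\item[(ii)] If $d$ is odd, then $\rad(Z)=\rad(Z_0)$ if and only if $Z$ is congruent to $Z_s$ for some $s\in S$.
\end{enumerate}
For odd $d$, every $Z_s$ with $s\in S$ has the volume of $Z_0$, and it is regular only if $s=0$. Near the origin, $Z_s$ and $Z_{s'}$ are congruent only if $s'$ is a coordinate permutation of $s$.
\end{theorem}

So uniqueness fails already in $\R^3$. For instance, the vectors
\[
  (3,3,4),\quad(-3,-3,4),\quad(3,-3,-2),\quad(-3,3,-2)
\]
generate a rhombic dodecahedron of circumradius $12$ and volume $8\cdot432$. These are also the values for the regular one generated by $(3,3,3)$, $(-3,-3,3)$, $(3,-3,-3)$, $(-3,3,-3)$.

The proof of Theorem~\ref{thm:main} is elementary. We write $Z$ as a linear image of some $Z_s$ and average over the most balanced sign vectors. For odd $d$ these have as many plus signs as minus signs, so the corresponding sums do not depend on $s$.

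For Problem~\ref{prob:two} we do \emph{not} find the maximizers. We show that the regular body is not among them for most pairs $(d,k)$, although it is always within a constant factor of the maximum.

\begin{theorem}\label{thm:intrinsic}
Suppose that $d$ is odd and $1\le k\le d-1$, or that $d$ is even and $1\le k\le\frac34d-2$. Then there is a $d$-dimensional zonotope $Z$ with $d+1$ generators such that
\[
  \rad(Z)=\rad(Z_0)\qquad\text{and}\qquad V_k(Z)>V_k(Z_0).
\]
On the other hand, for all $1\le k\le d$, every zonotope $Z\subseteq\R^d$ with $d+1$ generators and $\rad(Z)=\rad(Z_0)$ satisfies $V_k(Z)<\sqrt e\cdot V_k(Z_0)$.
\end{theorem}

The tools are classical. Translating all generators by a common vector produces a shadow system in the sense of Rogers and Shephard~\cite{RS}. We recall this deformation being used in~\cite{JL} for the case $k=1$. Averaging over balanced signs is a standard device for signed sums, and our examples in even dimensions have the shape of the configurations in~\cite{AN,AG}.

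\section{Preliminaries}

We collect the facts that are used below.

\paragraph{Zonotopes.} Let $G=(\langle v_i,v_j\rangle)_{i,j}$ be the Gram matrix of the generators, and let $G_I$ be its principal submatrix indexed by $I$. The following formula is due to Shephard~\cite{Sh} for $k=d$; see~\cite{JL} for general $k$.

\begin{theorem}\label{thm:formula}
For $Z=\sum_{i=1}^N[-v_i,v_i]\subseteq\R^d$ and $1\le k\le d$ one has
\[
  V_k(Z)=2^k\sum_{|I|=k}\sqrt{\det G_I}.
\]
\end{theorem}

Changing the sign of a generator does not change $Z$. If no generator is zero and no two are parallel, then $Z$ determines its generators up to sign and order, since they are the halves of its edges.

\paragraph{Linear algebra.} A linear map $T$ between $d$-dimensional Euclidean spaces satisfies
\begin{equation}\label{eq:amgm}
  \|T\|_{\mathrm{HS}}^2\ge d\,|\det T|^{2/d},
\end{equation}
with equality exactly when $T$ is a multiple of an isometry. This is the AM--GM inequality for the squared singular values.

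If $G$ is positive semidefinite of rank at most $d$, then $\sum_{|I|=k}\det G_I$ is the $k$-th elementary symmetric function of its $d$ largest eigenvalues. Maclaurin's inequality therefore gives
\begin{equation}\label{eq:maclaurin}
  \sum_{|I|=k}\det G_I\le\binom dk\Big(\frac{\mathrm{Tr}\,G}{d}\Big)^k .
\end{equation}

\paragraph{Sign vectors.} For $\eps\in\{-1,1\}^N$ write $m(\eps):=\sum_i\eps_i$, and let $P$ be the orthogonal projection of $\R^N$ onto $H$. Then $\sum_i\eps_ip_i=P\eps$. For $s\in H$ and $m=m(\eps)$ it follows that
\begin{equation}\label{eq:signedsum}
  \Big\|\sum_i\eps_i(p_i+s)\Big\|_2^2=\|P\eps+ms\|_2^2
  =N-\frac{m^2}{N}+2m\langle\eps,s\rangle+m^2\|s\|_2^2 .
\end{equation}
Let $m_0$ be the least possible value of $|m(\eps)|$. So $m_0=0$ for odd $d$ and $m_0=1$ for even $d$. Taking $s=0$ in~\eqref{eq:signedsum} gives
\begin{equation}\label{eq:crreg}
  \rad(Z_0)^2=N-\frac{m_0}{N}.
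\end{equation}

\section{Zonotopes of minimal circumradius}

In this section we prove Theorem~\ref{thm:main}. To $s\in H$ we associate the vector $c:=\frac1N\one-s$. Its coordinates sum to $1$, and the generators of $Z_s$ are $p_i+s=e_i-c$. For $J\subseteq[N]$ we write $c(J):=\sum_{j\in J}c_j$, and $c_J$ denotes the restriction of $c$ to $J$.

\subsection{A normal form}

We begin by computing the minors in Theorem~\ref{thm:formula}.

\begin{lemma}\label{lem:minors}
Let $G$ be the Gram matrix of the generators of $Z_s$. Let $I\subseteq[N]$ have size $k\ge1$ and put $J:=[N]\setminus I$. Then
\[
  \det G_I=c(J)^2+k\,\|c_J\|_2^2 .
\]
In particular, for $1\le k\le d$,
\[
  V_k(Z_0)=2^k\binom Nk\sqrt{1-\frac kN}
  \qquad\text{and}\qquad
  \Vol(Z_s)=\|c\|_1\cdot\Vol(Z_0).
\]
\end{lemma}

\begin{proof}
Fix $i_0\in I$. The parallelepiped spanned by $\{e_i-c\}_{i\in I}$ has the same volume as the one spanned by $e_{i_0}-c$ and $\{e_i-e_{i_0}\}_{i\in I\setminus\{i_0\}}$. The last $k-1$ vectors have Gram matrix $\mathrm{Id}+\one\one^\top$, whose determinant is $k$. Hence $\det G_I$ equals $k$ times the squared distance from $c$ to the affine hull of $\{e_i\}_{i\in I}$.

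The nearest point of that affine hull has coordinates $c_i+c(J)/k$ on $I$ and $0$ on $J$. The squared distance is thus $c(J)^2/k+\|c_J\|_2^2$, which proves the first claim.

For $s=0$ the formula gives $\det G_I=1-k/N$. For $k=d$ and $J=\{j\}$ it gives $\det G_I=Nc_j^2$. The remaining claims follow from Theorem~\ref{thm:formula}.
\end{proof}

Up to linear maps, the family $Z_s$ contains all rhombic dodecahedra.

\begin{lemma}\label{lem:normal}
Let $Z\subseteq\R^d$ be a $d$-dimensional zonotope with $d+1$ generators. Then $Z=T(Z_s)$ for some invertible linear map $T:H\to\R^d$ and some $s\in H$ with $\Vol(Z_s)=\Vol(Z_0)$.
\end{lemma}

\begin{proof}
Up to scaling, the generators satisfy exactly one nontrivial relation $\sum_ic_iv_i=0$. After changing signs of generators and rescaling the relation, we may assume that $c_i\ge0$ for all $i$ and $\sum_ic_i=1$.

Define $Tx:=\sum_ix_iv_i$ for $x\in H$. This map is injective because $c\notin H$, and it satisfies $T(e_i-c)=v_i$. Hence $Z=T(Z_s)$ for $s:=\frac1N\one-c$. Since $\|c\|_1=1$, Lemma~\ref{lem:minors} gives $\Vol(Z_s)=\Vol(Z_0)$.
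\end{proof}

\subsection{Averaging over balanced signs}

The next lemma gives the inequality of Jo\'os and L\'angi with remainder terms, from which the equality cases can be read off.

\begin{lemma}\label{lem:average}
For every $s\in H$ and every linear map $T:H\to\R^d$ one has
\[
  \rad(T(Z_s))^2\ \ge\ \rad(Z_0)^2\cdot\frac{\|T\|_{\mathrm{HS}}^2}{d}+m_0\,\|Ts\|_2^2 .
\]
\end{lemma}

\begin{proof}
Draw $\eps$ uniformly among the sign vectors with $m(\eps)=m_0$, and put $X:=P\eps\in H$. The law of $X$ is invariant under coordinate permutations. So $\E[X]$ is a multiple of $\one$ lying in $H$, which means that $\E[X]=0$.

Likewise $\E[XX^\top]$ is a linear combination of $\mathrm{Id}$ and $\one\one^\top$ that annihilates $\one$. It is therefore a multiple of $P$. By~\eqref{eq:signedsum} and~\eqref{eq:crreg} we always have $\|X\|_2^2=\rad(Z_0)^2$, and comparing traces gives
\[
  \E[XX^\top]=\frac{\rad(Z_0)^2}{d}\,P .
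\]
The vector $T(X+m_0s)$ is a signed sum of the generators of $T(Z_s)$. Hence
\[
  \rad(T(Z_s))^2\ge\E\big[\|TX+m_0Ts\|_2^2\big]
  =\frac{\rad(Z_0)^2}{d}\,\|T\|_{\mathrm{HS}}^2+m_0\|Ts\|_2^2 .\qedhere
\]
\end{proof}

For odd $d$ the lemma places no restriction on $s$. We now determine exactly which restriction the unbalanced sign vectors impose.

\begin{lemma}\label{lem:region}
Let $d$ be odd and $s\in H$. Then $\rad(Z_s)\ge\rad(Z_0)$, with equality if and only if $s\in S$. The set $S$ is compact and convex, and it contains every $s\in H$ with $\|s\|_2\le\frac12N^{-3/2}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:signedsum}, the sign vectors with $m(\eps)=0$ give sums of squared length $N=\rad(Z_0)^2$. This proves the inequality. Replacing $\eps$ by $-\eps$ where necessary, we see from~\eqref{eq:signedsum} that equality holds if and only if
\begin{equation}\label{eq:allm}
  \frac{2}{m(\eps)}\langle\eps,s\rangle+\|s\|_2^2\le\frac1N
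  \qquad\text{for all $\eps$ with }m(\eps)\ge2 .
\end{equation}
The conditions with $m(\eps)=2$ say precisely that $s\in S$. The others follow from these by the next claim.

\medskip
\noindent{\bf Claim.} \emph{If $m:=m(\eps)\ge2$, then $\frac2m\langle\eps,s\rangle\le\varphi(s)$.}

\noindent{\bf Proof of Claim.} The average of $\langle\eps',s\rangle$ over all $\eps'$ with $m(\eps')=2$ is zero, so $\varphi(s)\ge0$. We may thus assume that $\langle\eps,s\rangle>0$.

Let $A:=\{i:\eps_i=1\}$. Then $|A|=\frac{N+m}2$, and $\langle\eps,s\rangle=2\sum_{i\in A}s_i$ because $s\in H$. Obtain $\eps'$ from $\eps$ by changing the signs on a uniformly random subset of $A$ of size $\frac{m-2}2$. Then $m(\eps')=2$, and each element of $A$ keeps its sign with probability $\frac{N+2}{N+m}$. Therefore
\[
  \varphi(s)\ge\E\big[\langle\eps',s\rangle\big]
  =\frac{N+2}{N+m}\,\langle\eps,s\rangle\ge\frac2m\,\langle\eps,s\rangle .
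\]
This proves the claim.

\medskip
Finally, $\varphi$ is convex and $0\le\varphi(s)\le\sqrt N\|s\|_2$. So $S$ is compact and convex. If $\|s\|_2\le\frac12N^{-3/2}$, then $\varphi(s)+\|s\|_2^2\le\frac1{2N}+\frac1{4N^3}\le\frac1N$.
\end{proof}

To distinguish the members of the family from $Z_0$, we use the lower intrinsic volumes.

\begin{lemma}\label{lem:strict}
If $s\in H\setminus\{0\}$ and $1\le k\le d-1$, then $V_k(Z_s)>V_k(Z_0)$.
\end{lemma}

\begin{proof}
Let $|I|=k$ and $J=[N]\setminus I$. By Cauchy--Schwarz, $\|c_J\|_2^2\ge c(J)^2/(N-k)$, with equality only if $c$ is constant on $J$. Lemma~\ref{lem:minors} then gives
\[
  \sqrt{\det G_I}\ge\sqrt{\frac N{N-k}}\cdot c(J).
\]
Since $c$ is not constant and $N-k\ge2$, this inequality is strict for at least one $I$. The average of $c(J)$ over all $J$ of size $N-k$ is $\frac{N-k}N$. Summing over $I$, we obtain
\[
  V_k(Z_s)>2^k\binom Nk\sqrt{\frac{N-k}N}=V_k(Z_0).\qedhere
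\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $Z=T(Z_s)$ as in Lemma~\ref{lem:normal}. Since $\Vol(Z)=\Vol(Z_0)=\Vol(Z_s)$, we have $|\det T|=1$. Lemma~\ref{lem:average} and~\eqref{eq:amgm} give
\begin{equation}\label{eq:chain}
  \rad(Z)^2\ \ge\ \rad(Z_0)^2\cdot\frac{\|T\|_{\mathrm{HS}}^2}d+m_0\|Ts\|_2^2\ \ge\ \rad(Z_0)^2 .
\end{equation}
Suppose that $\rad(Z)=\rad(Z_0)$. Then equality holds in~\eqref{eq:amgm}, so $T$ is an isometry and $Z$ is congruent to $Z_s$. If $d$ is even, then $m_0=1$ and~\eqref{eq:chain} forces $s=0$. If $d$ is odd, then $s\in S$ by Lemma~\ref{lem:region}. The converse is trivial in (i), and in (ii) it is again Lemma~\ref{lem:region}.

It remains to prove the last two sentences of the theorem. Let $d$ be odd and $s\in S$. By Lemma~\ref{lem:minors}, $\Vol(Z_s)=\|c\|_1\Vol(Z_0)\ge\Vol(Z_0)$. If this inequality were strict, then a shrunken copy of $Z_s$ would have the volume of $Z_0$ and a smaller circumradius. That contradicts~\eqref{eq:chain}, so $\Vol(Z_s)=\Vol(Z_0)$. If $Z_s$ is regular, it must therefore be congruent to $Z_0$, and Lemma~\ref{lem:strict} gives $s=0$.

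Finally, let $s,s'$ be so close to the origin that the associated vectors $c,c'$ have positive coordinates. The only relation among the generators of $Z_s$ is $\sum_ic_i(e_i-c)=0$, up to scaling. So any $d$ of them are linearly independent, and in particular no two are parallel. The same holds for $Z_{s'}$. A congruence between the two zonotopes thus matches their generators up to sign and order. Comparing the relations, and using $\|c\|_1=\|c'\|_1=1$, shows that $c'$ is a permutation of $c$.
\end{proof}

The family of minimizers also reaches a different combinatorial type. For odd $d$ take $c=(\frac1d,\dots,\frac1d,0)$. Then $\|s\|_2^2=\frac1{Nd}$ and $\varphi(s)=\frac2N-\frac1d$, and these add up to $\frac1N$. So $s$ lies on the boundary of $S$. The last generator is orthogonal to the others, and $Z_s$ is a right prism over the regular rhombic dodecahedron of dimension $d-1$. In $\R^3$ it is a regular hexagonal prism.

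\section{Intrinsic volumes at a given circumradius}

We turn to Theorem~\ref{thm:intrinsic}. In odd dimensions the examples are already at hand. In even dimensions we replace two generators of the regular configuration by a square.

\subsection{A competitor in even dimensions}

Let $d\ge4$ be even and put $n:=N-2$, which is odd. Let $W$ be the orthogonal product of the square $[-1,1]^2$ and the regular rhombic dodecahedron with $n$ generators, normalized in the same way as $Z_0$. Then $W$ has dimension $d$, and it has $N$ generators with Gram matrix
\[
  G=\Big(\mathrm{Id}_n-\frac1n\one\one^\top\Big)\oplus\mathrm{Id}_2 .
\]

\begin{lemma}\label{lem:even}
If $d$ is even and $1\le k\le\frac34d-2$, then
\[
  \frac{V_k(W)}{\rad(W)^k}>\frac{V_k(Z_0)}{\rad(Z_0)^k}.
\]
\end{lemma}

\begin{proof}
We first compare the circumradii. Applying~\eqref{eq:crreg} with $n$ in place of $N$ gives $\rad(W)^2=(n-\frac1n)+2=N-\frac1n$. With $w:=\frac{k}{n(N^2-1)}$ we get
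\begin{equation}\label{eq:radii}
  \Big(\frac{\rad(W)}{\rad(Z_0)}\Big)^k
  =\Big(1-\frac2{n(N^2-1)}\Big)^{k/2}\le e^{-w}\le\frac1{1+w}.
\end{equation}

Next we compare the intrinsic volumes. Put $D:=N-k$. The hypothesis reads $4k\le3N-11$, and so
\begin{equation}\label{eq:range}
  4D\ge N+11\qquad\text{and}\qquad\frac kn\le\frac34 .
\end{equation}
Let $I$ be a uniformly random $k$-subset of $[N]$, and let $B$ count the generators of the square that belong to $I$. This variable is hypergeometric, with
\[
  \E[B]=\frac{2k}N,\qquad\mathrm{Var}[B]=\frac{2kDn}{N^2(N-1)} .
\]
From the block form of $G$ we obtain
\[
  \det G_I=1-\frac{k-B}n=\frac DN\,(1+Y),
  \qquad\text{where}\quad Y:=\frac{N\,(B-\E[B])}{nD}.
\]
By Theorem~\ref{thm:formula} and Lemma~\ref{lem:minors}, $V_k(W)/V_k(Z_0)=\E[\sqrt{1+Y}]$. Moreover
\[
  \E[Y]=0,\qquad\E[Y^2]=\frac{2k}{nD(N-1)},\qquad Y\ge-a\quad\text{with }a:=\frac{2k}{nD},
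\]
and $a<1$ by~\eqref{eq:range}. For $y\ge-a$, Taylor's theorem gives
\[
  \sqrt{1+y}\ge1+\frac y2-\frac{y^2}{8(1-a)^{3/2}} .
\]
By Bernoulli's inequality and~\eqref{eq:range},
\[
  4D(1-a)^{3/2}\ge4D-\frac{12k}n\ge N+2 .
\]
Combining these estimates yields
\begin{equation}\label{eq:volumes}
  \frac{V_k(W)}{V_k(Z_0)}\ge1-w',\qquad\text{where}\quad
  w':=\frac{k}{n(N-1)(N+2)}=\frac{N+1}{N+2}\,w .
\end{equation}
Since $k<n(N-1)$, we have $w'<\frac1{N+2}$. Hence
\[
  (1+w)(1-w')=1+w\Big(\frac1{N+2}-w'\Big)>1 .
\]
Together with~\eqref{eq:radii} and~\eqref{eq:volumes}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:intrinsic}}

\begin{proof}[Proof of Theorem~\ref{thm:intrinsic}]
For odd $d$, take $Z=Z_s$ with any nonzero $s\in S$, and apply Lemmas~\ref{lem:region} and~\ref{lem:strict}. For even $d$, take the dilate of $W$ whose circumradius is $\rad(Z_0)$, and apply Lemma~\ref{lem:even}.

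For the upper bound, let $G$ be the Gram matrix of the generators of $Z$. Averaging over independent uniform signs shows that $\mathrm{Tr}\,G\le\rad(Z)^2=\rad(Z_0)^2\le N$. We apply Cauchy--Schwarz, inequality~\eqref{eq:maclaurin} and the identity $\binom dk=\binom Nk(1-\frac kN)$ to get
\begin{align*}
  V_k(Z)&\le2^k\Big(\binom Nk\sum_{|I|=k}\det G_I\Big)^{1/2}
  \le2^k\binom Nk\sqrt{1-\frac kN}\,\Big(\frac Nd\Big)^{k/2}\\
  &=\Big(1+\frac1d\Big)^{k/2}V_k(Z_0)<\sqrt e\cdot V_k(Z_0).\qedhere
\end{align*}
\end{proof}

\section{Open problems}

The maximizers in Problem~\ref{prob:two} remain unknown. In even dimensions, the regular body is the unique maximizer for $k=d$ and is not a maximizer for $k\le\frac34d-2$. We do not know what happens in between.

\begin{question}
Is there a constant $\alpha<1$ such that, for all large even $d$ and all $k\ge\alpha d$, the regular rhombic dodecahedron maximizes $V_k$ at a given circumradius?
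\end{question}

The zonotope $W$ and the prism at the end of Section~3 have the same structure, which suggests the following.

\begin{question}
Is the maximum in Problem~\ref{prob:two} always attained by the orthogonal product of an even-dimensional regular rhombic dodecahedron and a cube, possibly of dimension zero?
\end{question}

\begin{thebibliography}{BLM89}

\bibitem[AG21]{AG}
G.~Ambrus and B.~Gonz\'alez Merino.
Large signed subset sums.
\emph{Mathematika} 67 (2021), 579--595.

\bibitem[AN19]{AN}
G.~Ambrus and S.~Nietert.
Polarization, sign sequences and isotropic vector systems.
\emph{Pacific J. Math.} 303 (2019), 385--400.

\bibitem[BLM89]{BLM}
J.~Bourgain, J.~Lindenstrauss and V.~Milman.
Approximation of zonoids by zonotopes.
\emph{Acta Math.} 162 (1989), 73--141.

\bibitem[JL23]{JL}
A.~Jo\'os and Z.~L\'angi.
Isoperimetric problems for zonotopes.
\emph{Mathematika} 69 (2023), 508--534. Statement numbers refer to arXiv:2206.03204.

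\bibitem[RS58]{RS}
C.~A. Rogers and G.~C. Shephard.
Some extremal problems for convex bodies.
\emph{Mathematika} 5 (1958), 93--102.

\bibitem[She74]{Sh}
G.~C. Shephard.
Combinatorial properties of associated zonotopes.
\emph{Canad. J. Math.} 26 (1974), 302--321.

\end{thebibliography}

\end{document}
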